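\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thrm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hr}{\overline{H}_N}
\newcommand{\Cr}{\overline{C}_N}
\newcommand{\Ht}{\widehat{H}_N}
\newcommand{\PN}{\mathscr{P}_N}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\coker}{coker}

\title[Khovanov-Rozansky homology of two-bridge knots]{A short computation of the Khovanov-Rozansky homology of two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rasmussen's formula for the reduced \(sl(N)\)
homology of a two-bridge knot, \(N>4\). It uses a second base point, one exact
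sequence, and the Euclidean algorithm.
\end{abstract}

\maketitle

\section{Introduction}

For each \(N>0\), Khovanov and Rozansky \cite{KR} attach to an oriented link
\(L\) with a marked component a bigraded rational vector space \(\Hr(L)\), its
reduced \(sl(N)\) homology. At \(t=-1\), the Poincar\'e polynomial
\[
\PN(L)=\sum_{h,j}t^hq^j\dim \Hr^{h,j}(L)
\]
becomes \(P_L(q^N,q)\). Here \(P_L(a,q)\) is the HOMFLY polynomial, which
takes the value \(1\) on the unknot and obeys the relation
\begin{equation}\label{Eq:Skein}
aP_{L_-}-a^{-1}P_{L_+}=(q-q^{-1})P_{L_0}.
\end{equation}
Our conventions are those of \cite{Ras1}. In particular, positive knots have
positive signature \(\sigma\). The purpose of this paper is to give a simpler
proof of the main result of \cite{Ras1}.

\begin{tm}[Rasmussen]\label{Thm:One}
For every two-bridge knot \(K\) and every \(N>4\),
\[
\PN(K)=(-t)^{\sigma(K)/2}P_K(q^Nt^{-1},iqt^{-1/2}).
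\]
\end{tm}

Rasmussen's proof is an induction through knots, two-component links and
singular links. It extends the HOMFLY polynomial, determinant, signature and
linking number to singular links. It also keeps track of a module structure on
the homology, because some of the connecting maps in its exact sequences are
nonzero. Case analyses are then needed for the exact sequences, for the
signature of a twisted singular link, and for the plat diagrams.

Three changes remove this work. First, we take the mapping cone of the operator
at a second base point, for \emph{every} diagram, including knots and singular
links. All the relevant connecting maps then vanish, for the same reason.
Second, we treat all \(N>4\) at once. The induction then only has to follow a
single integer, and the HOMFLY polynomial is recovered at the end as an Euler
characteristic. Third, we treat all the links obtained by twisting two parallel
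strands together. They share one singular link, which needs no classical
invariants, and the induction step becomes a division with remainder.

Several ingredients are borrowed. The induction on the determinant, the use of
a grading modulo \(N-2\), and the untwisting of a singular crossing all come
from \cite{Ras1}. For two-component links, our cone is the totally reduced
homology of \cite[\S7]{Ras2}. There it is used to study crossing changes, while
the thinness of two-bridge knots is deduced from Theorem~\ref{Thm:One}. Extra
base points play a similar role in \cite{Man,BLS}, and the induction resembles
the one for quasi-alternating links in \cite{MO}. The complexes of twist
regions and rational tangles have been studied by Krasner \cite{Kra}, Wu
\cite{Wu} and Wedrich \cite{Wed}, and recently by Higgins \cite{Hig}, who
describes those of rational tangles using a Fukaya category. We do not need to
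compute these complexes. We assume only classical knot theory and the
properties of the construction in \cite{KR} listed in
section~\ref{SubSec:Complex}.

Sections~\ref{Sec:Families} and \ref{Sec:KR} describe how the signature and the
homology behave under twisting. Section~\ref{Sec:Thin} compares the two, and
Theorem~\ref{Thm:One} follows in section~\ref{SubSec:Proof}. As a supplement,
section~\ref{SubSec:Links} recovers Rasmussen's description of the homology of
two-component two-bridge links.

\section{Invariants of Twist Families}\label{Sec:Families}

\subsection{Twist families}
Let \(I\) be the tangle made of two parallel arcs oriented in the same
direction. Let \(\tau\) be the positive crossing with the same ends, and let
\(S\) be the singular crossing (the wide edge of \cite{KR}). We write stacking
of tangles as a product.

\begin{defn}
Given a link diagram containing a copy of \(I\), let \(L_k\) \((k\in\Z)\) and
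\(L_s\) be the diagrams obtained by replacing this copy with \(\tau^k\) and
with \(S\). We call \((L_k)\) a \emph{twist family}. It is \emph{centered at}
\(c\in\Q\) if \(\det L_k=d\,|k-c|\) for some \(d>0\) and all \(k\).
\end{defn}

For example, the closures \(T_{2,k}\) of the braids \(\tau^k\) form a twist
family centered at \(0\). We denote its singular member by \(\Theta\).

\subsection{Determinant and signature}
We use two classical facts \cite{Con,Mur1}: one has
\(P_L(-1,i)=i^{\sigma(L)}\det L\), and the oriented resolution of a crossing
changes \(\sigma\) by at most \(1\).

\begin{lem}\label{Lem:Sig}
If \((L_k)\) is centered at \(c\), there is an integer \(w\) such that
\[
\sigma(L_k)-k=
\begin{cases} w & \text{for } k>c,\\ w+2 & \text{for } k<c.\end{cases}
\]
\end{lem}

\begin{proof}
Put \(e_k=i^{-k}P_{L_k}(-1,i)=i^{\sigma(L_k)-k}\det L_k\). Equation
\eqref{Eq:Skein} gives \(e_{k+1}+e_{k-1}=2e_k\), so \(e_k\) is an affine
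function of \(k\). Since \(|e_k|^2=d^2(k-c)^2\), it is a constant multiple of
\(k-c\). Thus \(\sigma(L_k)-k\) is constant modulo \(4\) on each side of \(c\),
and the two residues differ by \(2\). On the other hand, it drops by \(0\),
\(1\) or \(2\) each time \(k\) increases by one. It is therefore constant on
each side. Passing \(c\) takes at most two steps, so the drop there is exactly
\(2\).
\end{proof}

\section{Properties of the Homology}\label{Sec:KR}

For a bigraded space or complex \(V\), we write \(t^hq^jV\) for the shift of
\(V\) which multiplies its Poincar\'e polynomial by \(t^hq^j\).

\subsection{The Khovanov-Rozansky complex}\label{SubSec:Complex}
The construction of \cite{KR} assigns a complex to each oriented tangle
diagram, possibly with singular crossings. We denote it by the same symbol as
the tangle. Gluing of tangles corresponds to tensor product. A closed diagram
\(D\) gives a finite-dimensional bigraded complex \(C_N(D)\), on which the
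edges \(e\) act by commuting chain maps \(X_e\) of \(q\)-degree \(2\). Maps and
homotopies defined on a tangle inside \(D\) commute with the operators at points
outside that tangle. We need the following facts from \cite[\S\S6--8]{KR},
where the signs of crossings are opposite to ours.

\begin{enumerate}
\item[(K1)] There are maps \(\chi_0:I\to S\) and \(\chi_1:S\to I\) of
\(q\)-degree one, and
\[
\tau=\bigl[t^{-1}q^NS\xrightarrow{\chi_1}q^{N-1}I\bigr],\qquad
\tau^{-1}=\bigl[q^{1-N}I\xrightarrow{\chi_0}tq^{-N}S\bigr].
\]
Both \(\chi_0\chi_1\) and \(\chi_1\chi_0\) equal \(X_1-X_3=X_4-X_2\), where
\(1,3\) and \(2,4\) are the pairs of opposite ends of the crossing.
\item[(K2)] Reidemeister moves induce homotopy equivalences. A disjoint circle
contributes a tensor factor \(q^{1-N}\Q[X_e]/(X_e^N)\).
\item[(K3)] There is a decomposition \(SS\cong qS\oplus q^{-1}S\), and the first
component of \(1\otimes\chi_0:qS\to SS\) is an isomorphism
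\cite[Proposition 30 and Lemma 25]{KR}.
\end{enumerate}

\subsection{Reduced homology}
From now on, each closed diagram carries two base points, with operators \(X\)
and \(Y\). In a twist family they lie outside the twist region. The reduced
homology \(\Hr(D)\) is the homology of \(\Cr(D)=q^{N-1}C_N(D)/XC_N(D)\). We
define \(\Ht(D)\) to be the homology of the cone
\[
\bigl[\Cr(D)\xrightarrow{\ Y\ }tq^{-2}\,\Cr(D)\bigr].
\]
In terms of the action of \(Y\) on \(\Hr(D)\), there is a natural exact sequence
\begin{equation}\label{Eq:Cone}
0\to tq^{-2}\coker Y\to \Ht(D)\to\ker Y\to 0.
\end{equation}

\begin{lem}\label{Lem:Base}
For a diagram of a link \(L\), the \(\Q[Y]\)-module \(\Hr\) and the space
\(\Ht\) depend, up to isomorphism, only on \(L\) and on the components carrying
the base points. For a knot, \(Y\) acts by zero, so \(\Ht(K)\) has Poincar\'e
polynomial \((1+tq^{-2})\PN(K)\).
\end{lem}

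\begin{proof}
At any crossing, the map \(\chi_0\) or \(\chi_1\) which runs opposite to the
differential is a null-homotopy of \(X_1-X_3=X_4-X_2\), by (K1). It commutes
with \(X\). So the action of \(Y\) on \(\Hr\) is unchanged when the second base
point slides along its component. For a knot this gives \(Y=X=0\). Any two
diagrams of \(L\) are related on \(S^2\) by Reidemeister moves avoiding the
first base point, and we can slide the second out of the way of each move. Now
apply (K2) and \eqref{Eq:Cone}.
\end{proof}

\begin{lem}\label{Lem:Theta}
With one base point on each edge of \(\Theta\), we have
\(\Hr(\Theta)\cong q^{2-N}\Q[Y]/(Y^{N-1})\). Hence \(\Ht(\Theta)\) has
Poincar\'e polynomial \(q^{N-2}+tq^{-N}\).
\end{lem}

\begin{proof}
By (K1) and (K2), the reduced complex of the unknot \(T_{2,1}\) is
\[
\bigl[t^{-1}q^N\Hr(\Theta)\to\Q[Y]/(Y^N)\bigr],
\]
and its homology is \(\Q\), in bidegree \((0,0)\). So the differential is an
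isomorphism onto the ideal \((Y)\cong q^2\Q[Y]/(Y^{N-1})\). The second claim
follows from \eqref{Eq:Cone}.
\end{proof}

\subsection{The skein exact sequence}
For a twist family, set
\[
A_k=q^{-k(N-1)}\Ht(L_k),\qquad B_k=t^{-k}q^{2k-1}\Ht(L_s).
\]

\begin{lem}\label{Lem:Seq}
For each \(k\in\Z\) there is an exact sequence of bidegree-preserving maps
\begin{equation}\label{Eq:Seq}
\cdots\to tB_k\to A_{k-1}\to A_k\to B_k\to t^{-1}A_{k-1}\to\cdots.
\end{equation}
\end{lem}

\begin{proof}
By (K1), \(S\tau^{-1}=[q^{1-N}S\to tq^{-N}SS]\). Cancelling the isomorphism in
(K3) leaves \(S\tau^{-1}\simeq tq^{-N-1}S\). Since \(\tau^{-1}\tau\simeq I\), it
follows that \(S\tau^{n}\simeq(t^{-1}q^{N+1})^{n}S\) for all \(n\in\Z\).
Resolving the first crossing of \(\tau\tau^{k-1}\simeq\tau^k\) gives a termwise
split exact sequence
\[
0\to q^{N-1}\tau^{k-1}\to\tau\tau^{k-1}\to t^{-1}q^NS\tau^{k-1}\to0.
\]
Close it up, reduce, take the cone of \(Y\), and shift by \(q^{-k(N-1)}\). The
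resulting long exact sequence is \eqref{Eq:Seq}.
\end{proof}

\section{Thin Knots and Links}\label{Sec:Thin}

\subsection{Thin links}
We now let \(N\) range over all integers greater than \(4\), so that \(\Ht(L)\),
\(A_k\) and \(B_k\) are sequences of bigraded spaces indexed by \(N\). Give the
variables \(a,q,t\) the weights \(2,1,2\).

\begin{defn}
A sequence \(V=(V_N)_{N>4}\) is \emph{pure of weight \(w\)} if there is one
Laurent polynomial \(F(a,q,t)\), homogeneous of weight \(w\), such that
\(V_N\) has Poincar\'e polynomial \(F(q^N,q,t)\) for every \(N>4\). A link \(L\)
with two base points is \emph{thin} if \(\Ht(L)\) is pure of weight
\(\sigma(L)\).
\end{defn}

Shifts by \(q^{N-1}\), \(t\) and \(t^{-1}q^2\) raise the weight by \(1\), \(2\)
and \(0\), respectively. The unknot is thin, with \(F=1+tq^{-2}\). By
Lemma~\ref{Lem:Theta}, \(\Ht(\Theta)\) is pure of weight \(0\), with
\(F=aq^{-2}+ta^{-1}\).

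\begin{lem}\label{Lem:Euler}
Write \(t=-u^2\). If \(L\) is thin, the Poincar\'e polynomial of \(\Ht(L)\) is
\[
(1+tq^{-2})\,u^{\sigma(L)}P_L(q^Nu^{-2},qu^{-1}).
\]
\end{lem}

\begin{proof}
Taking the Euler characteristic of the cone gives
\(F(q^N,q,-1)=(1-q^{-2})P_L(q^N,q)\). This holds for infinitely many \(N\), so
\(F(a,q,-1)=(1-q^{-2})P_L(a,q)\). By homogeneity,
\(F(a,q,t)=u^{\sigma(L)}F(au^{-2},qu^{-1},-1)\).
\end{proof}

\subsection{Exact sequences}
The next lemma is where the bound \(N>4\) is used.

\begin{lem}\label{Lem:Ext}
Suppose that for each \(N>4\) there is an exact sequence of
bidegree-preserving maps
\[
\cdots\to tV''\xrightarrow{\partial}V'\to V\to V''
\xrightarrow{\partial}t^{-1}V'\to\cdots.
\]
If \(V'\) and \(V''\) are pure of weight \(w\), then \(\partial=0\) and \(V\) is
pure of weight \(w\).
\end{lem}

\begin{proof}
A monomial \(a^mq^nt^h\) of weight \(w\) contributes to the bidegree
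\((h,j)=(h,mN+n)\), for which \(2h+j=w+m(N-2)\). Thus, modulo \(N-2\), we have
\(2h+j\equiv w\) on \(V''\) and \(2h+j\equiv w-2\) on \(t^{-1}V'\). As
\(N-2>2\), these two spaces have no bidegree in common. So \(\partial=0\) and
\(V\cong V'\oplus V''\).
\end{proof}

\subsection{Twisting}

\begin{prop}\label{Prop:Twist}
\textup{(a)} Let \((L_k)\) be a twist family centered at \(c\), where
\(m-1<c<m\) for an integer \(m\). If \(L_{m-1}\) and \(L_m\) are thin, then so
is every \(L_k\).

\textup{(b)} For \(k\neq0\), the link \(T_{2,k}\), with one base point on each
closing arc, is thin.
\end{prop}

\begin{proof}
Let \(w\) be as in Lemma~\ref{Lem:Sig}. For \(k>c\), the link \(L_k\) is thin
exactly when \(A_k\) is pure of weight \(w\). For \(k<c\), it is thin exactly
when \(A_k\) is pure of weight \(w+2\). We apply Lemma~\ref{Lem:Ext} to three
segments of \eqref{Eq:Seq}:
\begin{align}
A_m&\to B_m\to t^{-1}A_{m-1}, \label{Eq:Mid}\\
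A_{k-1}&\to A_k\to B_k && (k-1>c),\label{Eq:Up}\\
tB_k&\to A_{k-1}\to A_k && (k<c).\label{Eq:Down}
\end{align}

In case (a), both outer terms of \eqref{Eq:Mid} are pure of weight \(w\), so
\(B_m\) is too. In case (b), \(w=\sigma(T_{2,1})-1=-1\), and
\(B_0=q^{-1}\Ht(\Theta)\) is pure of this weight. Since
\(B_{k+1}=t^{-1}q^2B_k\), in both cases every \(B_k\) is pure of weight \(w\).

The members of the family nearest to \(c\) on either side are thin, by
hypothesis in (a) and because \(T_{2,\pm1}\) are unknots in (b). Now
\eqref{Eq:Up}, in weight \(w\), passes thinness from \(L_{k-1}\) to \(L_k\)
above \(c\). Likewise \eqref{Eq:Down}, in weight \(w+2\), passes it from
\(L_k\) to \(L_{k-1}\) below \(c\).
\end{proof}

\section{Two-bridge Knots and Links}

\subsection{Proof of the theorem}\label{SubSec:Proof}
We recall the standard description of two-bridge links \cite{Con,Mur2}. A
rational tangle is determined by its fraction \(p/r\), written in lowest terms.
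A half twist of its two right-hand ends changes \(p/r\) by \(\pm1\), and a half
twist of its two bottom ends changes \(r/p\) by \(\pm1\). Joining the top ends
by one arc and the bottom ends by another gives a link \(K(p,r)\) of determinant
\(|p|\). These are the two-bridge links, among which we count the unknot
(\(|p|=1\)). Every component of \(K(p,r)\) contains one of the two closing arcs.

\begin{thrm}\label{Thm:Thin}
Let \(L\) be an oriented two-bridge knot or link with \(\det L\ne0\), and place
the two base points so that each component has at least one. Then \(L\) is thin.
\end{thrm}

\begin{proof}
We use induction on \(p=\det L\). If \(p=1\), then \(L\) is the unknot.
Otherwise write \(L=K(p,r)\). A half twist of the bottom ends replaces \(r\) by
\(r\pm p\). It does not change \(L\), but it reverses the direction of the lower
closing arc. There are two values of \(r\) with \(0<|r|<p\) in the given class
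modulo \(p\), and they differ by one such twist. So we may assume that
\(0<|r|<p\) and that the two closing arcs run in the same direction. By
Lemma~\ref{Lem:Base}, we may put one base point on each of them.

If \(|r|=1\), then \(L=T_{2,\pm p}\), and Proposition~\ref{Prop:Twist}(b)
applies. If \(|r|>1\), twist the two right-hand ends of the tangle. They are
oriented in the same direction, so this gives a twist family
\(L_k=K(p+\epsilon kr,r)\), with \(\epsilon=\pm1\) fixed and \(L_0=L\). Each
component of each \(L_k\) has a base point, and
\[
\det L_k=|r|\,|k-c|,\qquad c=-\epsilon p/r\notin\Z.
\]
The two members adjacent to \(c\) have nonzero determinants smaller than
\(|r|<p\), so they are thin by induction. By Proposition~\ref{Prop:Twist}(a),
\(L\) is thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:One}]
The determinant of a knot is odd, so \(K\) is thin. Compare
Lemmas~\ref{Lem:Base} and \ref{Lem:Euler} and cancel the factor \(1+tq^{-2}\)
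to get
\[
\PN(K)=u^{\sigma(K)}P_K(q^Nu^{-2},qu^{-1}),\qquad u^2=-t.
\]
Only even powers of \(a\) and \(q\) occur in \(P_K\), so this is the stated
formula.
\end{proof}

\subsection{Two-component links}\label{SubSec:Links}
For a two-component link, \cite{Ras1} also determines \(\Hr\) as a
\(\Q[Y]\)-module. This was not needed above, but it can be read off from the
same induction.

\begin{prop}
Let \(L\) be as in Theorem~\ref{Thm:Thin}, with two components, signature
\(\sigma\) and linking number \(\lambda\). For \(N>4\),
\begin{equation}\label{Eq:Link}
\Hr(L)\cong q^{\sigma}(t^{-1}q^N)^{2\lambda}\,\Hr(\Theta)\oplus \widetilde H,
\qquad Y\widetilde H=0.
\end{equation}
The Poincar\'e polynomial of \(\widetilde H\) is
\(u^\sigma\widetilde P(q^Nu^{-2},qu^{-1})\), where \(u^2=-t\) and
\[
\widetilde P=P_L-q^\sigma a^{2\lambda}\,\frac{aq^{-1}-a^{-1}q}{q-q^{-1}}.
\]
\end{prop}

\begin{proof}
Define \(\overline A_k\) and \(\overline B_k\) like \(A_k\) and \(B_k\), using
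\(\Hr\) in place of \(\Ht\). The proof of Lemma~\ref{Lem:Seq} shows that these
modules also fit into the sequence \eqref{Eq:Seq}.

Let \(M'\to M\to M''\) be the version for \(\Hr\) of one of the segments
\eqref{Eq:Mid}--\eqref{Eq:Down}, and suppose that \(Y\) kills \(M'\) or \(M''\).
We claim that \(M\cong M'\oplus M''\). The connecting map vanishes for \(\Ht\),
so by \eqref{Eq:Cone} the connecting map \(M''\to t^{-1}M'\) induces zero on
\(\ker Y\) and on \(\coker Y\). Hence it is zero, and the segment is short
exact. The dimension of \(\ker Y\) is half that of \(\Ht\), so it is additive on
the segment. By the snake lemma, \(\ker Y|_M\to\ker Y|_{M''}\) is surjective and
\(M'/YM'\to M/YM\) is injective. The first map provides a splitting if
\(YM''=0\), and the second does if \(YM'=0\). This proves the claim.

Now follow the induction in Theorem~\ref{Thm:Thin}. The \(L_k\) are alternately
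knots and two-component links, and \(\ell=2\lk L_k-k\) is the same for all of
the latter. Write \(\approx\) for isomorphism up to summands killed by \(Y\),
and put
\[
\Lambda_k=q^w(t^{-1}q^N)^\ell(t^{-1}q^2)^k\,\Hr(\Theta).
\]
By Lemma~\ref{Lem:Sig}, statement \eqref{Eq:Link} for a two-component \(L_k\)
says that \(\overline A_k\approx\Lambda_k\) if \(k>c\), and that
\(\overline A_k\approx t\Lambda_{k+1}\) if \(k<c\). In case (a) of
Proposition~\ref{Prop:Twist}, one of \(L_{m-1},L_m\) is a knot and the other
satisfies \eqref{Eq:Link} by induction. The claim, applied to \eqref{Eq:Mid},
gives \(\overline B_m\approx\Lambda_m\), and so \(\overline B_k\approx\Lambda_k\)
for all \(k\). In case (b), \(\overline B_k=\Lambda_k\) by definition. Every
remaining two-component member is the middle term of \eqref{Eq:Up} or
\eqref{Eq:Down}, with a knot as one outer term. A second application of the
claim gives \eqref{Eq:Link}.

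Finally, the first summand in \eqref{Eq:Link} contributes
\(q^\sigma(t^{-1}q^N)^{2\lambda}(q^{N-2}+tq^{-N})\) to the Poincar\'e polynomial
of \(\Ht(L)\). Subtract this from the formula of Lemma~\ref{Lem:Euler} and
divide by \(1+tq^{-2}\) to obtain the Poincar\'e polynomial of \(\widetilde H\).
\end{proof}

\end{document}
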